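\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\dtw}{\mathrm{dtw}}

\title{Openly disjoint cycles and directed tree-width\\ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(D)$ be the maximum number of directed cycles of a digraph $D$ that share one vertex and are otherwise disjoint. Thomassen showed that large minimum out-degree does not even force $c(D)\ge3$. Steiner recently proved that $r$-regular digraphs satisfy $c(D)\ge 3r/22$, and Chen, Wu and Chen raised this to $r/6$.

We remove the assumption of regularity and determine, up to a constant factor, the whole transition between these two behaviours. Every digraph with minimum out-degree at least $r$ and maximum in-degree at most $\Delta$ satisfies $c(D)=\Omega(r/\log(2\Delta/r))$, and after rounding up this is the correct order for all $\Delta\ge r$. Thus a linear bound is forced precisely when $\Delta=O(r)$, and examples such as Thomassen's must have exponentially large in-degrees. The corresponding statement holds for directed tree-width. By a separate argument we also improve the constant for $r$-regular digraphs to $c(D)>3r/10$, and to $c(D)>3r/8$ in the absence of $2$-cycles.
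\end{abstract}

\section{Introduction}

The Caccetta--H\"aggkvist conjecture predicts that a digraph with minimum out-degree $r$ and no directed cycle of length less than $g$ has at least $r(g-1)+1$ vertices. Its restriction to $r$-regular digraphs, in which all out- and in-degrees equal $r$, goes back to Behzad, Chartrand and Wall; see~\cite{Sul} for both conjectures.

Directed cycles $C_1,\dots,C_k$ through a vertex $v$ are \emph{openly disjoint} if no two of them share a vertex other than $v$. We write $c(D)$ for the largest size of such a family over all $v\in V(D)$. Any digraph with $c(D)\ge r$ has the conjectured number of vertices, so one would like to know which degree conditions make $c(D)$ large. Minimum degrees alone do not.

\begin{theorem}[Thomassen 1985,~\cite{Tho}]\label{thm:tho}
There are digraphs of arbitrarily large minimum out- and in-degree with $c(D)\le2$.
\end{theorem}

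Let $c_r$ be the minimum of $c(D)$ over $r$-regular digraphs. Seymour asked whether $c_r=r$. Mader~\cite{Mad} refuted this for $r\ge8$, and conjectured that $c_r$ still tends to infinity. Steiner proved that it grows linearly.

\begin{theorem}[Steiner 2026,~\cite{Ste}]\label{thm:ste}
Every $r$-regular digraph $D$ has $c(D)\ge\lceil 3r/22\rceil$.
\end{theorem}

The best bounds we know of in the literature are $\lceil r/6\rceil\le c_r\le5\lceil r/6\rceil$, due to Chen, Wu and Chen~\cite{CWC}. The proofs of both lower bounds rely on the fact that equally many arcs enter and leave every vertex set. Once the in-degrees may exceed $r$, even by one, these two numbers can differ by an amount proportional to the size of the set. The proofs therefore do not extend to digraphs that are only approximately regular.

Our first main result covers all digraphs. It needs only a lower bound on the out-degrees and an upper bound on the in-degrees. Logarithms are to base $2$.

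\begin{theorem}\label{thm:main}
Let $\Delta\ge r\ge1$ be integers. Every digraph $D$ with $\delta^+(D)\ge r$ and $\Delta^-(D)\le\Delta$ satisfies
\[
c(D)>\frac{r}{2500\log(2\Delta/r)}.
\]
\end{theorem}

For $\Delta=r$ the hypothesis says exactly that $D$ is $r$-regular, so Theorem~\ref{thm:ste} is, up to the constant, one endpoint of Theorem~\ref{thm:main}. At the other end, $c(D)\le2$ forces $\Delta^-(D)\ge2^{\Omega(r)}$. Hypotheses of this form were used by Alon and Linial~\cite{AL} to find directed cycles of length divisible by a given integer.

Steiner~\cite{Ste} also proved that $r$-regular digraphs have directed tree-width $\dtw(D)\ge\lfloor r/20\rfloor$. This extends in the same way.

\begin{theorem}\label{thm:dtw}
Under the assumptions of Theorem~\ref{thm:main},
\[
\dtw(D)\ge\left\lfloor\frac{r}{100\log(2\Delta/r)}\right\rfloor.
\]
\end{theorem}

Both theorems have the right order of magnitude for every choice of $r$ and $\Delta$.

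\begin{proposition}\label{prop:upper}
Let $\Delta\ge r\ge1$ be integers, let $h:=\lfloor\log(2\Delta/r)\rfloor$ and $b:=\lceil r/h\rceil$. There is a digraph $D$ with $\delta^+(D)\ge r$ and $\Delta^-(D)\le\Delta$ such that $c(D)\le2b$ and $\dtw(D)\le12b+2$.
\end{proposition}

Let $c(r,\Delta)$ denote the minimum of $c(D)$ subject to $\delta^+(D)\ge r$ and $\Delta^-(D)\le\Delta$, so that $c(r,r)=c_r$. Since $h\ge\frac12\log(2\Delta/r)$, we obtain the following.

\begin{corollary}\label{cor:order}
For all integers $\Delta\ge r\ge1$,
\[
\frac1{2500}\left\lceil\frac{r}{\log(2\Delta/r)}\right\rceil\le c(r,\Delta)\le4\left\lceil\frac{r}{\log(2\Delta/r)}\right\rceil.
\]
\end{corollary}

Regularity can likewise be dropped from Steiner's application to subdivisions.

\begin{corollary}
For every $k$ there is a constant $K$ such that every digraph $D$ with at least one arc and $\delta^+(D)\ge K\log(2\Delta^-(D))$ contains a subdivision of the cylindrical wall of order $k$.
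\end{corollary}
\begin{proof}
By the directed grid theorem~\cite{KK}, there is an integer $g(k)\ge 1$ such that $\dtw(D)\ge g(k)$ forces such a subdivision. Take $K:=100g(k)$ and apply Theorem~\ref{thm:dtw}.
\end{proof}

We have not optimized the constant in Theorem~\ref{thm:main}. In the regular case a different argument gives our second main result, which improves the constant $1/6$ of~\cite{CWC}.

\begin{theorem}\label{thm:reg}
Let $r\ge1$. Every $r$-regular digraph $D$ satisfies $c(D)>3r/10$. If $D$ has no directed cycle of length two, then $c(D)>3r/8$.
\end{theorem}

\textbf{Organization and proof overview.} Section~\ref{sec:aux} contains the lemmas, Section~\ref{sec:proof} derives the results above, and Section~\ref{sec:conc} records what remains open.

For Theorem~\ref{thm:main} we pass to smaller and smaller vertex sets, and give each vertex a weight that is exponential in the number of out-neighbours it has lost. The key step is Lemma~\ref{lem:key}: if $c(D)\le k$, then we can discard a fifth of any given weight while each remaining vertex loses only $O(k)$ further out-neighbours. Its proof covers the digraph fractionally by the sets that Menger's theorem cuts off, and rounds the cover at a random threshold, a standard device for cut problems. If $k$ is much smaller than $r/\log(2\Delta/r)$, then the total weight stays bounded and only a few vertices ever lose most of their out-neighbours. The process can then continue forever, which is absurd (Lemma~\ref{lem:iterate}).

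For Theorem~\ref{thm:reg} we follow Steiner's plan of finding a dense set that no small edge cut splits. The threshold $r/2$ and the final degree count are as in~\cite{CWC}. The gain comes from choosing the set by uncrossing (Lemma~\ref{lem:uncross}), which halves the bound on the number of arcs leaving it.

\medskip
\textbf{Notation and Terminology.} Digraphs are finite and non-empty and have no loops or parallel arcs; cycles of length two are allowed. We write $N^+_D(v)$ and $N^-_D(v)$ for the out- and in-neighbourhood of $v$, and $\delta^+(D)$ and $\Delta^-(D)$ for the minimum out-degree and maximum in-degree. The number of arcs from $X$ to $Y$ is $\mathrm a_D(X,Y)$. For a real function $\nu$ on the vertices, $\nu(X):=\sum_{x\in X}\nu(x)$.

\section{Auxiliary results}\label{sec:aux}

We use Menger's theorem in the following form, which is essentially the one in~\cite{Ste}.

\begin{lemma}\label{lem:menger}
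For every vertex $v$ of a digraph $D$ there are disjoint sets $B_v,S_v\subseteq V(D)$ such that $v\in B_v$, $|S_v|\le c(D)$, $N^+_D(v)\cap B_v=\emptyset$, and every arc with head in $B_v$ has its tail in $B_v\cup S_v$.
\end{lemma}
\begin{proof}
There are at most $c(D)$ disjoint directed paths from $N_D^+(v)$ to $N_D^-(v)$ in $D-v$. By Menger's theorem, some set $S_v\subseteq V(D)\setminus\{v\}$ of size at most $c(D)$ meets all directed cycles through $v$. Let $B_v$ be the set of vertices that can reach $v$ in $D-S_v$.
\end{proof}

A \emph{haven of order $k$} in $D$ assigns to each $S\subseteq V(D)$ with $|S|<k$ the vertex set $\rho(S)$ of a strong component of $D-S$, in such a way that $S\subseteq S'$ implies $\rho(S')\subseteq\rho(S)$. The following is all we need about directed tree-width.

\begin{lemma}[Johnson, Robertson, Seymour and Thomas, see Section~3 of~\cite{JRST}]\label{lem:haven}
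If $D$ has a haven of order $k$, then $\dtw(D)\ge k-1$. If it has none, then $\dtw(D)<3k$.
\end{lemma}

The next definition describes one step of the shrinking process.

\begin{definition}
A digraph $H$ is \emph{$(m,\Delta)$-reducible} if for every probability distribution $\nu$ on $V(H)$ there is a possibly empty set $Z\subseteq V(H)$ such that
\begin{enumerate}[(i)]
\item $\nu(Z)\le4/5$,
\item $|Z|\ge\delta^+(H)-m$,
\item every vertex of $Z$ has at most $m$ out-neighbours in $V(H)\setminus Z$, and
\item at most $m\Delta$ arcs of $H$ leave $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:key}
Let $k,\Delta\ge1$. Every digraph $H$ with $c(H)\le k$ and $\Delta^-(H)\le\Delta$ is $(25k,\Delta)$-reducible.
\end{lemma}
\begin{proof}
Let $\nu$ be a probability distribution on $V:=V(H)$, and fix sets $B_v,S_v$ for $H$ as in Lemma~\ref{lem:menger}. Let $p$ be an optimal solution of the linear program
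\[
\text{maximize } p(V)\quad\text{subject to}\quad 0\le p(v)\le\frac1k\ \text{ and }\ p(B_v)\le1\quad(v\in V).
\]
Put $W:=p(V)>0$ and $Q:=\{v:p(v)=1/k\}$. Then $|Q|\le kW$. The dual program minimizes $w(V)+z(V)/k$ over $w,z\ge0$, subject to $z(y)+\sum_{v:\,y\in B_v}w(v)\ge1$ for all $y\in V$. By complementary slackness, an optimal $z$ vanishes outside $Q$. Hence there is $w\ge0$ with $w(V)\le W$ and
\begin{equation}\label{eq:cover}
\sigma(y):=\sum_{v:\,y\in B_v}w(v)\ge1\qquad\text{for all }y\in V\setminus Q.
\end{equation}

\emph{Case 1: $W\le5$.} By~\eqref{eq:cover} we have $\sum_vw(v)\nu(B_v\setminus Q)\ge\nu(V\setminus Q)$, so some $v$ satisfies $\nu(B_v\setminus Q)\ge\nu(V\setminus Q)/5$. Then $Z:=V\setminus(B_v\cup S_v\cup Q)$ satisfies (i). Every arc leaving $Z$ ends in $S_v\cup Q$, a set of at most $6k$ vertices, which gives (iii) and (iv). Finally, $N_H^+(v)\subseteq Z\cup S_v\cup Q$ gives (ii).

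\smallskip
\emph{Case 2: $W>5$.} Increase $w(v)$ by $1/k$ for each $v\in Q$, and let $w$ and $\sigma$ refer to the new weights from now on. Then \eqref{eq:cover} still holds and $w(V)\le2W$.

Choose a random vertex $x$ with distribution $p/W$, and let $J:=\{v\in V:x\in B_v\cup S_v\}$. As $p(B_v)\le1$ and $p(S_v)\le1$, we have
\begin{equation}\label{eq:J}
\mathbb P(v\in J)\le\frac2W\qquad\text{for all }v\in V.
\end{equation}
For $y\in V$ define
\[
f(y):=\sum_{v\notin J:\ y\in B_v}w(v),\qquad g(y):=\sum_{v:\ y\in S_v}w(v).
\]
The function $g$ is not random, and $g(V)\le k\,w(V)\le2kW$. Independently of $x$, choose $\theta\in[0,1]$ with density $2(1-\theta)$, and put
\begin{align*}
U&:=\{y\in V\setminus Q:f(y)\le\theta\},\\
Z&:=\{y\in V\setminus Q:f(y)+g(y)\le\theta\},\\
T&:=(U\setminus Z)\cup(Q\cap J).
\end{align*}
We first prove two statements that hold for every outcome.

\smallskip
(a) \emph{We have $N_H^+(x)\subseteq Z\cup T$.} Let $(x,y)$ be an arc. Whenever $y\in B_v$, we have $x\in B_v\cup S_v$ and thus $v\in J$. Hence $f(y)=0$, and taking $v=y$ shows $y\in J$. So $y\in U$ or $y\in Q\cap J$.

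\smallskip
(b) \emph{If $y\in Z$, then $N_H^+(y)\subseteq Z\cup T\cup Q$, and $y$ has at most $k$ out-neighbours in $Q\setminus T$.} Let $(y,u)$ be an arc. Whenever $u\in B_v$, we have $y\in B_v\cup S_v$. Therefore $f(u)\le f(y)+g(y)\le\theta$, and so $u\in U\cup Q$. If $u\in Q\setminus T$, then $u\notin J$ and $y\in B_u\cup S_u$, so the term $w(u)\ge1/k$ occurs in $f(y)+g(y)$. This sum is at most $1$, so there are at most $k$ such vertices $u$.

\smallskip
Let $M:=|T|+\mathrm a_H(Z,Q)/\Delta$. By (a) and (b), properties (ii)--(iv) hold with $m=25k$ whenever $M\le24k$. It remains to find an outcome with $M\le24k$ and $\nu(Z)\le4/5$.

Fix $y\in V\setminus Q$ and let $\xi(y):=\max\{1-f(y),0\}$. Since $\sigma(y)\ge\max\{1,f(y)\}$,
\[
\xi(y)\le1-\frac{f(y)}{\sigma(y)}=\frac1{\sigma(y)}\sum_{v\in J:\ y\in B_v}w(v),
\]
and \eqref{eq:J} gives $\mathbb E\,\xi(y)\le2/W$. Now condition on $x$. The event $y\in U$ has probability $\xi(y)^2\le\xi(y)$. The event $y\in U\setminus Z$ says that $f(y)\le\theta<f(y)+g(y)$, and on this interval the density of $\theta$ is at most $2\xi(y)$. Averaging over $x$, we get
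\[
\mathbb P(y\in Z)\le\frac2W,\qquad\mathbb P(y\in U\setminus Z)\le\frac{4g(y)}W.
\]
Thus $\mathbb E\,\nu(Z)\le2/W<2/5$. At most $\Delta|Q|$ arcs end in $Q$, so
\[
\mathbb E\,M=\mathbb E|U\setminus Z|+\mathbb E|Q\cap J|+\frac{\mathbb E\,\mathrm a_H(Z,Q)}{\Delta}\le\frac{4g(V)}W+\frac{2|Q|}W+\frac{2|Q|}W\le12k.
\]
Consequently $\frac M{24k}+\frac54\nu(Z)$ has expectation less than $1$. An outcome for which it is at most $1$ has both required properties.
\end{proof}

We next show that such reductions cannot always be available when the out-degrees are large.

\begin{lemma}\label{lem:iterate}
Let $m\ge1$ and $\Delta\ge r\ge1$ be integers, and let $D$ be a digraph with $\delta^+(D)\ge r$ and $\Delta^-(D)\le\Delta$. If every induced subdigraph of $D$ is $(m,\Delta)$-reducible, then $r<100m\log(2\Delta/r)$.
\end{lemma}
\begin{proof}
Suppose not, so that $s:=r/(2m)\ge50\log(2\Delta/r)\ge50$. Let $q:=10/9$ and $\varphi(t):=q^{t/(2m)}-1$. We have $q^{s-2}\ge1+s2^{s/50}$. Indeed, at $s=50$ the left side exceeds $150$ and the right side equals $101$, and for $s\ge50$ their logarithmic derivatives are greater than $0.1$ and less than $0.04$, respectively. It follows that
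\begin{equation}\label{eq:phi}
\varphi(r-4m)=q^{s-2}-1\ge s2^{s/50}\ge s\cdot\frac{2\Delta}r=\frac\Delta m.
\end{equation}

For $R\subseteq V(D)$ and $y\in R$, define
\[
\ell_R(y):=|N_D^+(y)\setminus R|,\qquad\Phi(R):=\sum_{y\in R}\varphi(\ell_R(y)).
\]
Choose $R$ inclusion-minimal subject to $|R|>m$ and $\Phi(R)\le\Delta$. This is possible because $V(D)$ has both properties.

Let $E$ be the set of vertices in $R$ with fewer than $4m$ out-neighbours in $R$. By~\eqref{eq:phi}, each of them contributes at least $\Delta/m$ to $\Phi(R)$, so $|E|\le m$. Hence $H:=D[R\setminus E]$ is non-empty and $\delta^+(H)\ge3m$. As $\Phi(R)\le\Delta$, there is a probability distribution $\nu$ on $V(H)$ with $\varphi(\ell_R(y))\le\Delta\nu(y)$ for all $y\in V(H)$. Let $Z$ satisfy (i)--(iv) for $H$ and $\nu$. Then $Z\subsetneq R$ by (i), and $|Z|\ge2m$ by (ii).

For $y\in Z$ let $t_y$ be the number of out-neighbours of $y$ in $R\setminus Z$. From (iii), (iv) and $|E|\le m$ we get $t_y\le2m$ and $\sum_{y\in Z}t_y\le2m\Delta$. Since $\varphi$ is convex with $\varphi(0)=0$ and $\varphi(2m)=1/9$,
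\[
\varphi(\ell_Z(y))=q^{t_y/(2m)}\varphi(\ell_R(y))+\varphi(t_y)\le\frac{10}9\Delta\nu(y)+\frac19\cdot\frac{t_y}{2m}.
\]
Summing over $y\in Z$ yields $\Phi(Z)\le\frac{10}9\cdot\frac45\Delta+\frac19\Delta=\Delta$. This contradicts the minimality of $R$.
\end{proof}

Our last lemma concerns a regular digraph $D$. For $X\subseteq V(D)$ let $\overline X:=V(D)\setminus X$ and $d(X):=\mathrm a_D(X,\overline X)$. Then $d(X)=d(\overline X)$, and $2d$ is the cut function of the underlying multigraph. In particular, we have the standard inequalities
\begin{align}
d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y),\label{eq:sub}\\
d(X\setminus Y)+d(Y\setminus X)&\le d(X)+d(Y).\label{eq:posi}
\end{align}
The lemma provides a set with small boundary that is unbreakable, in the sense of an edge version of the notion in~\cite{CLPPS}. The proof uncrosses cuts in the manner of Gomory and Hu~\cite{GH}.

\begin{lemma}\label{lem:uncross}
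Let $D$ be a regular digraph, $\beta\ge0$ and $0<s\le|V(D)|$. Call $X\subseteq V(D)$ a \emph{cluster} if $|X|\ge s$ and $d(X)\le\beta$. Suppose that every cluster has at least $2s$ vertices. Then there is a cluster $Y$ such that
\[
\min\{|Y\cap X|,|Y\setminus X|\}<s\qquad\text{for every $X\subseteq V(D)$ with }d(X)\le\beta.
\]
\end{lemma}
\begin{proof}
Call a set $W$ \emph{solid} if $\overline W$ is not the disjoint union of two sets $Q_1,Q_2$ with $d(Q_1),d(Q_2)<d(W)$. The set $V(D)$ is a solid cluster, so there is an inclusion-minimal solid cluster $W$. For any $X$, the complements of $W\cup X$ and $W\cup\overline X$ partition $\overline W$. Hence $d(W\cup X)\ge d(W)$ or $d(W\cup\overline X)\ge d(W)$, and \eqref{eq:sub} gives
\begin{equation}\label{eq:solid}
\min\{d(W\cap X),d(W\setminus X)\}\le d(X)\qquad\text{for all }X\subseteq V(D).
\end{equation}

We claim that $W$ does not contain two disjoint clusters. Otherwise choose such clusters $Y_1,Y_2$ with $d(Y_1)+d(Y_2)$ minimum, where $d(Y_1)\le d(Y_2)$. As $Y_1\subsetneq W$, it is not solid, so $\overline{Y_1}$ is the disjoint union of sets $Q_1,Q_2$ with $d(Q_1),d(Q_2)<d(Y_1)$. Since $|Y_2|\ge2s$, we may assume $|Q_1\cap Y_2|\ge s$. Then $d(Q_1\cap Y_2)\ge d(Y_2)$, or else we could replace $Y_2$ by $Q_1\cap Y_2$. By~\eqref{eq:sub}, the set $X:=Q_1\cup Y_2$ satisfies
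\[
d(X)\le d(Q_1)<d(Y_1)\le d(Y_2).
\]
It contains $Y_2$ and is disjoint from $Y_1$. By~\eqref{eq:solid}, either $(Y_1,W\cap X)$ or $(W\setminus X,Y_2)$ is a pair of disjoint clusters in $W$ with a smaller sum. This proves the claim.

Let $Y$ be a cluster of minimum cardinality in $W$, and let $d(X)\le\beta$. By~\eqref{eq:solid}, after possibly replacing $X$ by $\overline X$, the set $X':=W\cap X$ has $d(X')\le\beta$. If $|X'|<s$, then $|Y\cap X|<s$. Otherwise $X'$ is a cluster, so $|Y|\le|X'|$ and thus $|Y\setminus X'|\le|X'\setminus Y|$. By~\eqref{eq:posi}, one of the sets $Y\setminus X'$ and $X'\setminus Y$ has $d$-value at most $\beta$. This set lies in $W$ and is disjoint from one of the clusters $X',Y$, so by the claim it has fewer than $s$ vertices. In either case $|Y\setminus X|=|Y\setminus X'|<s$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dtw}, Proposition~\ref{prop:upper} and Theorem~\ref{thm:reg}}\label{sec:proof}

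\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=c(D)$, which is positive because $\delta^+(D)\ge1$. By Lemma~\ref{lem:key}, every induced subdigraph of $D$ is $(25k,\Delta)$-reducible. Lemma~\ref{lem:iterate} gives $r<2500k\log(2\Delta/r)$.
\end{proof}

For directed tree-width, balanced separators take the place of Lemma~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:dtw}]
Let $m:=\dtw(D)+1$. By Lemma~\ref{lem:iterate} it suffices to show that every induced subdigraph $H$ is $(m,\Delta)$-reducible. Let $\nu$ be a probability distribution on $V(H)$, extended by zero to $V(D)$.

Suppose that for every $S$ with $|S|\le m$ some strong component of $D-S$ has weight greater than $1/2$. These components are unique and form a haven of order $m+1$, contrary to Lemma~\ref{lem:haven}. So for some $S$ with $|S|\le m$, all strong components of $D-S$ have weight at most $1/2$.

If $V(H)\subseteq S$, take $Z:=\emptyset$. Otherwise let $Z$ be the vertex set of a strong component of $H-S$ that no arc of $H-S$ leaves. Then $\nu(Z)\le1/2$, and every arc of $H$ leaving $Z$ ends in $S$. In both cases (i)--(iv) hold.
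\end{proof}

The matching construction is a binary tree whose leaves send arcs to all their ancestors. Arcs of this kind also appear in the digraphs of directed tree-width one in~\cite{Ste22}. Here we arrange in addition that each subtree is entered from at most two small sets.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use binary strings of length at most $h$, and write $t\preceq u$ if $t$ is a prefix of $u$, possibly equal to $u$. Take pairwise disjoint sets $X_t$ of size $b$ for all non-empty strings $t$, and $P_u$ of size $r$ for all strings $u$ of length $h$. Their union is $V(D)$. For non-empty $t$, obtain $\pi(t)$ by flipping the last digit of $t$, appending $1000\cdots$, and keeping the first $h$ digits. The arcs of $D$ are
\begin{itemize}
\item all arcs from $P_u$ to $X_t$, whenever $t\preceq u$, and
\item all arcs from $X_t$ to $P_{\pi(t)}$.
\end{itemize}
Every out-degree equals $hb$ or $r$, so $\delta^+(D)\ge r$.

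For a possibly empty string $\tau$, define
\[
I_\tau:=\bigcup_{u:\ \tau\preceq u}P_u\ \cup\bigcup_{t\ne\tau:\ \tau\preceq t}X_t,\qquad G_\tau:=\bigcup_{t:\ |t|\le|\tau|,\ \tau\preceq\pi(t)}X_t.
\]
If $\tau\preceq\pi(t)$ and $|t|>|\tau|$, then $X_t\subseteq I_\tau$. It follows that every arc entering $I_\tau$ has its tail in $G_\tau$. Moreover, at most two strings $t$ contribute to $G_\tau$. If $|t|=|\tau|$, then $t$ is $\tau$ with the last digit flipped. If $|t|<|\tau|$, then the last $1$ of $\tau$ is in position $|t|+1$, and this determines $t$. Hence $|G_\tau|\le2b$.

Vertices of $X_t$ have in-degree at most $2^{h-1}r$. The in-neighbours of a vertex of $P_u$ lie in $G_u$. There are $r$ of them if $h=1$, and at most $2b\le2^{h-1}r$ if $h\ge2$. Thus $\Delta^-(D)\le2^{h-1}r\le\Delta$.

Every directed cycle through a vertex $v\in P_u$ meets $G_u$, and $v\notin G_u$. A vertex $v\in X_t$ lies outside $I_t\cup G_t$ and has all its in-neighbours in $I_t$, so every directed cycle through $v$ meets $G_t$. Therefore $c(D)\le2b$.

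Finally, suppose that $\rho$ is a haven of order $4b+1$. Let $\tau$ be a longest string with $\rho(G_\tau)\subseteq I_\tau$; the empty string has this property. If $|\tau|=h$, then $I_\tau=P_\tau$ is independent. So $\rho(G_\tau)=\{v\}$ for some $v$, which leaves no possible value for $\rho(G_\tau\cup\{v\})$.

If $|\tau|<h$, let $S:=G_\tau\cup X_{\tau0}\cup X_{\tau1}$, a set of size at most $4b$. Then $\rho(S)\subseteq I_{\tau0}\cup I_{\tau1}$, so $\rho(S)$ meets $I_{\tau i}$ for some $i\in\{0,1\}$. Since $G_{\tau i}\subseteq S$, the set $\rho(G_{\tau i})$ also meets $I_{\tau i}$. No arc of $D-G_{\tau i}$ enters $I_{\tau i}$, so $\rho(G_{\tau i})\subseteq I_{\tau i}$, contrary to the choice of $\tau$. Hence there is no such haven, and Lemma~\ref{lem:haven} gives $\dtw(D)\le12b+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $(\alpha,\eta):=(3/10,3/10)$ for the first statement and $(\alpha,\eta):=(3/8,0)$ for the second. In both cases $2-\eta=\frac12+4\alpha$ and $4\alpha>1$. Suppose that $c(D)\le\alpha r$. Then every vertex lies on at most $\eta r$ cycles of length two. Put $s:=r/2$ and $\beta:=\alpha r^2$.

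A set $X$ of $x\ge1$ vertices spans at most $\binom x2+\eta rx/2$ arcs, so
\[
d(X)>\frac{x\big((2-\eta)r-x\big)}2=\beta+\frac{(x-s)(4\alpha r-x)}2.
\]
Hence every cluster has more than $4\alpha r>2s$ vertices. Let $Y$ be the cluster given by Lemma~\ref{lem:uncross}.

We claim that no $v\in Y$ has both at least $s$ out-neighbours and at least $s$ in-neighbours in $Y$. Suppose that $v$ does, and take $B_v,S_v$ from Lemma~\ref{lem:menger}. Consider any $X$ with $B_v\subseteq X\subseteq B_v\cup S_v$. An arc entering $X$ has its head in $S_v\cap X$ or its tail in $S_v\setminus X$, so $d(X)\le r|S_v|\le\beta$.

The out-neighbours of $v$ show that $|Y\setminus B_v|\ge s$, and thus $|Y\cap B_v|<s$ by the choice of $Y$. The in-neighbours of $v$ show that $|Y\cap(B_v\cup S_v)|\ge s$. Adding the vertices of $S_v$ to $B_v$ one at a time, we reach a set $X$ as above with $|Y\cap X|=\lceil s\rceil$. Then $|Y\setminus X|<s$, so $|Y|\le2\lceil s\rceil-1\le r$. This contradicts $|Y|>4\alpha r$ and proves the claim.

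By the claim, each vertex of $Y$ is incident with more than $r/2$ arcs whose other end lies outside $Y$. Therefore
\[
2d(Y)>|Y|\cdot\frac r2>2\alpha r^2=2\beta,
\]
which is impossible because $Y$ is a cluster.
\end{proof}

\section{Conclusion}\label{sec:conc}

Corollary~\ref{cor:order} settles the order of magnitude of $c(r,\Delta)$ for all $r$ and $\Delta$, but we have not determined the sharp constants. In particular, Steiner's problem~\cite{Ste} of evaluating $\lim_{r\to\infty}c_r/r$, a limit he proved to exist, remains open. Theorem~\ref{thm:reg} and the upper bound of~\cite{CWC} narrow it to
\[
\frac3{10}\le\lim_{r\to\infty}\frac{c_r}r\le\frac56.
\]
For digraphs far from regular, Proposition~\ref{prop:upper} supplies a candidate for the constant.

\begin{problem}
Suppose that $\Delta/r\to\infty$ and $\log\Delta=o(r)$. Is it true that $c(r,\Delta)=(2+o(1))\,r/\log(\Delta/r)$?
\end{problem}

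\end{document}
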